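\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\vbar}{\bar v}
\newcommand{\vP}{\bar v^{\mathrm{P}}}
\newcommand{\Tf}{T_{\mathrm{fast}}}
\newcommand{\Ts}{T_{\mathrm{slow}}}
\allowdisplaybreaks

\begin{document}
\title{The Age of Gossip with Arbitrary Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of nodes relays the updates of a source at the ticks of independent clocks. When the clocks are Poisson, the average version age can be computed on any graph. For other clocks, age results have been limited to trees, rings and the complete graph. This paper treats arbitrary graphs and arbitrary stationary clocks. The average age is shown to lie between $1/2$ and $1+c^2$ times the Poisson age at the same rates, where $c$ bounds the coefficient of variation of the time between ticks. Neither constant can be improved. When each node uses one ergodic clock to push to random neighbors, and the degrees grow faster than the logarithm of the network size, it is further shown that the ratio of the two ages tends to one, uniformly over all graphs.
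\end{abstract}

\section{Introduction}
Age of information (AoI) measures how stale a monitor's knowledge of a source is \cite{KYG}. In a gossip network, nodes reduce their ages by passing updates to one another, and the resulting age is now understood for many topologies \cite{Yates,BBU,MM,survey}. Nearly all of this work assumes Poisson transmission times. Real devices, however, run on periodic timers, and human contacts come in correlated bursts \cite{Karsai}.

For non-Poisson updating, the general network has remained open. Kaswan and Ulukus \cite{KU23} identified the difficulty: when a node has several incoming links, its age involves recurrence times of the same process at different random instants. They therefore solved the case of trees. Later work has covered the complete graph \cite{KU25} and the ring \cite{SU26}, with arguments specific to each.

This paper determines how much the clocks can matter on any graph. We first find the sharp range of the ratio between the true age and the Poisson age. It follows that every Poisson scaling law for the average age holds for all clocks of bounded burstiness, even if successive gaps are dependent. We then prove that the clock law has no first-order effect on push gossip with large degrees. This second result needs no symmetry or expansion, and it allows bottlenecks and large diameter.

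\section{System Model and Summary of Results}\label{sec:model}
The source is node $0$ and the other nodes form $\Ncal=\{1,\ldots,n\}$. New versions appear at the source according to a stationary point process of rate $\lambda_{00}$.

Transmissions are driven by finitely many \emph{clocks}, each owned by one node. Clock $e$ is a simple stationary point process on $\mathbb{R}$ that is almost surely nonempty and has rate $\lambda_e\in(0,\infty)$. At each tick, the owner sends its current version to node $j$ with probability $p_{ej}$. Here $\sum_jp_{ej}\le1$, and any remaining probability models packet loss. A receiver keeps the newer of the two versions. The clocks, the receiver choices and the version process are mutually independent, and every node is reachable from the source. This model includes both one clock per link and one clock per node.

Let $W$ be the gap between successive ticks of clock $e$, and let $\E^0$ denote Palm expectation, that is, expectation as seen from a typical tick. We measure burstiness by
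\begin{equation}
\kappa_e=\lambda_e^2\,\E^0[W^2]=1+c_e^2,
\end{equation}
where $c_e$ is the coefficient of variation of $W$. We assume $\kappa_e<\infty$. A periodic clock with uniform phase has $\kappa_e=1$, and a Poisson clock has $\kappa_e=2$.

The version age $X_j(t)$ is the number of versions by which node $j$ lags the source. For nonempty $S\subseteq\Ncal$, let
\begin{equation}
\vbar_S=\E\Bigl[\min_{j\in S}X_j(t)\Bigr]
\end{equation}
in the stationary system, and write $\vbar_k$ for $\vbar_{\{k\}}$.

Let $\vP_S$ be the value of $\vbar_S$ when each clock is replaced by a Poisson clock of the same rate. If $\lambda_i(S)$ is the total rate at which node $i$ sends to $S$, then by \cite[Theorem~1]{Yates},
\begin{equation}\label{eq:recursion}
\vP_S=\frac{\lambda_{00}+\sum_{i\in\Ncal\setminus S}\lambda_i(S)\,\vP_{S\cup\{i\}}}
{\lambda_0(S)+\sum_{i\in\Ncal\setminus S}\lambda_i(S)}.
\end{equation}
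Our first result shows that this recursion brackets the age for all clocks.

\begin{theorem}\label{thm:bounds}
Suppose $\kappa_e\le\kappa$ for all $e$. Let $\hat v_S$ solve \eqref{eq:recursion} with each clock rate $\lambda_e$ replaced by $\lambda_e/\kappa_e$. Then
\begin{equation}\label{eq:bounds}
\tfrac12\,\vP_S\le\vbar_S\le\hat v_S\le\kappa\,\vP_S .
\end{equation}
For every $\kappa\ge1$, the constants $\frac12$ and $\kappa$ are the best possible bounds on $\vbar_S/\vP_S$, even for renewal clocks.
\end{theorem}

In particular, periodic gossip is never worse than Poisson gossip, and no choice of independent stationary clocks gains more than a factor of two over Poisson clocks.

Our second result concerns \emph{push gossip}, in which each node $i$, including the source, owns one clock and sends to $j$ with probability $p_{ij}$.

\begin{theorem}\label{thm:dense}
Fix a finite family of ergodic clock laws with a common rate $\lambda$. For every $\epsilon>0$ there is $\theta>0$ with the following property. Consider any push gossip network with clocks from this family. If, for some $N>n$, every nonzero $p_{ij}$ satisfies
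\begin{equation}\label{eq:dense}
\frac1N\le p_{ij}\le\frac{\theta}{\ln N},
\end{equation}
then $|\vbar_k/\vP_k-1|\le\epsilon$ at every node $k\in\Ncal$.
\end{theorem}

Thus, if nodes choose out-neighbors uniformly and the minimum out-degree grows faster than $\ln n$, then $\vbar_k=(1+o(1))\vP_k$, uniformly in the graph and in $k$.

Section~\ref{sec:applications} gives examples, including those that prove sharpness. The bounds \eqref{eq:bounds} are proved in Section~\ref{sec:passage}, and Theorem~\ref{thm:dense} in Section~\ref{sec:growth}.

\section{Related Work}
For Poisson gossip, the age is asymptotic to $(\lambda_{00}/\lambda)\ln n$ on the complete graph \cite{Yates} and has order $\sqrt n$ on the ring \cite{BBU}. Maranzatto and Michelen \cite{MM} expressed the Poisson age as a first passage time and used this to analyze grids and other graphs. Further results are surveyed in \cite{survey}.

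For renewal clocks on links, the average age on a tree is additive over hops \cite{KU23,KU25}. The complete graph is treated in \cite{KU25} using the sparsity of the individual link processes. Srivastava and Ulukus \cite{SU26} show that the age on a ring has order $\sqrt n$ in probability. Theorem~\ref{thm:bounds} gives the order of the mean on every graph, and Section~\ref{sec:ring} gives the leading constant for the symmetric ring.

Outside AoI, the effect of burstiness on spreading has been studied through data, simulation and solvable models \cite{Karsai,HK,Jo}. The closest rigorous work is by Jahnel, L\"uchtrath and Vu \cite{JLV}. They show that independent stationary contacts on the edges of $\mathbb{Z}^d$ are equivalent to first passage percolation. They also show that periodic edge contacts are faster than Poisson contacts, by a factor of two when $d=1$. Lemma~\ref{lem:passage} below is their exploration argument, applied to clocks that may serve several links. In that case the link delays are dependent, so comparing their marginal laws is not enough.

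Three other ideas in our proofs are classical. Passage times were compared through concavity by van den Berg and Kesten \cite{vdBK}. Adding a sparse independent set of transmissions is the sprinkling method of percolation theory. The use of a small multiple of a solution as a subsolution comes from the theory of the Kolmogorov--Petrovskii--Piskunov equation \cite{KPP}.

\section{Applications of Theorems~\ref{thm:bounds} and~\ref{thm:dense}}\label{sec:applications}
The examples use a representation proved in Lemma~\ref{lem:passage}. Let $\xi_{ij}$ be the first positive time at which $i$ sends to $j$, and let $T_S$ be the distance from $0$ to $S$ when link $(i,j)$ has length $\xi_{ij}$. Then
\begin{equation}\label{eq:passage}
\vbar_S=\lambda_{00}\,\E[T_S].
\end{equation}
Recall also that the first positive tick of a clock has density $\lambda_e\Prob^0(W>t)$ and mean $\kappa_e/(2\lambda_e)$.

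\subsection{Sharpness of Theorem~\ref{thm:bounds}}
Let $n=1$ and $\lambda_{00}=1$. A single periodic clock of rate one at the source gives $\vbar_1=1/2$, while $\vP_1=1$. This attains the lower bound.

For the upper bound, give the source $m$ renewal clocks of rate one, so that $\vP_1=1/m$. Let the gaps have mean one and take values in $\{h,(\kappa-h)/(1-h)\}$, where $0<h<1$. Their second moment is then $\kappa$. As $h\to0$, the first tick of each clock stays bounded and converges in law to the uniform distribution on $[0,\kappa]$. Hence $\vbar_1\to\kappa/(m+1)$. The limiting ratio $\kappa m/(m+1)$ tends to $\kappa$ as $m\to\infty$.

\subsection{Age on Graphs of Large Degree}
For push gossip on the complete graph, $p_{0j}=1/n$ and $p_{ij}=1/(n-1)$ for distinct $i,j\in\Ncal$. Theorem~\ref{thm:dense} and \cite[Theorem~2]{Yates} give
\begin{equation}
\vbar_k=(1+o(1))\frac{\lambda_{00}}{\lambda}\ln n
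\end{equation}
for every fixed ergodic clock law, however large $\kappa$ is.

The degrees must diverge for Theorem~\ref{thm:dense} to hold. Suppose the source has a renewal clock and $d$ equally likely receivers, one of which is a node $k$ that hears from nobody else. Then $\E[T_{\{k\}}]=(\kappa/2+d-1)/\lambda$, so $\vbar_k/\vP_k=1+(\kappa-2)/(2d)$.

\subsection{Age on a Ring}\label{sec:ring}
Let the source send to each node of a ring as a Poisson process of rate $\lambda/n$. Let each of the $2n$ directed ring links have its own clock, with a common law of rate $\lambda/2$ and burstiness $\kappa$. We claim that
\begin{equation}\label{eq:ring}
\vbar_k=(1+o(1))\frac{\lambda_{00}}{2\lambda}\sqrt{\pi\kappa n}.
\end{equation}
The link lengths are i.i.d.\ with mean $\mu=\kappa/\lambda$. If $b_j$ is the resulting distance from $j$ to $k$, then
\[
\Prob(T_{\{k\}}>t)=\E\exp\Bigl(-\frac{\lambda}{n}\sum_j(t-b_j)^+\Bigr).
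\]
At $t=x\sqrt n$, the law of large numbers shows that this tends to $e^{-\lambda x^2/\mu}$. Fatou's lemma gives the lower bound in \eqref{eq:ring}.

For the upper bound, $T_{\{k\}}$ is concave in the link lengths, so replacing the ring lengths by $\mu$ can only raise its mean. The sum above is then at least $t^2/\mu$ for $t\le\mu(n-1)/2$. By convexity it is at least $t(n-1)/2$ for larger $t$. Integrating gives $\E[T_{\{k\}}]\le\frac12\sqrt{\pi\mu n/\lambda}+O(1)$, which proves \eqref{eq:ring}.

\section{Passage Times for AoI Analysis}\label{sec:passage}
\subsection{Version Age as a Passage Time}
\begin{lemma}\label{lem:passage}
Equation \eqref{eq:passage} holds for every network.
\end{lemma}
\begin{IEEEproof}
Let $A$ be the least $t$ such that a chain of transmissions, at increasing times in $[-t,0]$, leads from $0$ to $S$. The age of $S$ at time $0$ counts the versions generated in the last $A$ time units, so $\vbar_S=\lambda_{00}\E[A]$. By stationarity, $A$ has the law of the time at which a message released by the source at time $0$ first reaches $S$.

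Let $t_i$ be the time at which node $i$ first holds this message. Take the nodes in order of $t_i$, and for each reveal its ticks and receivers after $t_i$. The next node and its time are determined by what has been revealed, and its clocks are independent of that information. Shifted by $t_i$, they therefore have their original law. Hence the shifted clocks of all nodes are independent, with their original laws. The times $t_i$ are exactly the distances from $0$ for the link lengths defined by the shifted clocks.
\end{IEEEproof}

\subsection{Replacing One Clock}
Let $\tau_1<\tau_2<\cdots$ be the positive ticks of a clock $\Phi$ of rate $\lambda$. We use two standard facts \cite{BB}. Campbell's formula gives $\E\sum_mg(\tau_m)=\lambda\|g\|$ for $g\ge0$, where $\|g\|=\int_0^\infty g$. The Palm inversion formula gives
\begin{equation}\label{eq:palm}
\tau_m=VW_0+W_1+\cdots+W_{m-1}.
\end{equation}
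Here the gap sequence $(W_i)$ has density $\lambda W_0$ relative to its stationary Palm law, and $V$ is an independent uniform variable on $[0,1]$.

For nonincreasing $g\colon[0,\infty)\to[0,1]$, define
\begin{equation}
H(g)=\prod_{m\ge1}\bigl(1-g(\tau_m)\bigr),\qquad Q_\Phi(g)=\E[H(g)].
\end{equation}
Campbell's formula implies
\begin{equation}\label{eq:union}
Q_\Phi(g)\ge(1-\lambda\|g\|)^+.
\end{equation}
A Poisson clock $\Pi_r$ of rate $r$ has $Q_{\Pi_r}(g)=e^{-r\|g\|}$.

A \emph{profile} is a nondecreasing right-continuous step function $G\colon\mathbb{R}\to[0,1]$ with finitely many steps that vanishes on $(-\infty,0)$. Given a profile, write
\[
g_s(t)=G(s-t),\qquad\Lambda(s)=\int_0^sG=\|g_s\|.
\]
We say that $\Phi\preceq\Psi$ if, for every profile and every $x\ge0$,
\begin{equation}
\int_0^xQ_\Phi(g_s)\,ds\le\int_0^xQ_\Psi(g_s)\,ds.
\end{equation}

\begin{lemma}\label{lem:replace}
Replacing a clock $\Psi$ by a clock $\Phi\preceq\Psi$, with the same receiver probabilities, does not increase $\E[T_S]$.
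\end{lemma}
\begin{IEEEproof}
Call this clock $e$, and condition on all other clocks and their receivers. In the network without $e$, let $\alpha$ be the distance from $0$ to the owner of $e$, and let $b_j$ be the distance from $j$ to $S$. A simple path uses at most one tick of $e$. If tick $m$ has receiver $r_m$, it follows that
\[
T_S=\min\Bigl\{b_0,\ \alpha+\min_m(\tau_m+b_{r_m})\Bigr\},
\]
where $b_{r_m}=\infty$ for a lost packet. With the profile $G(s)=\sum_jp_{ej}\ind\{b_j\le s\}$, the inner minimum exceeds $s$ with probability $Q(g_s)$. If $\alpha\ge b_0$, the clock has no effect. Otherwise, the conditional mean of $T_S$ is $\alpha+\int_0^{b_0-\alpha}Q(g_s)\,ds$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:bounds}}
We show that a clock $\Phi$ of rate $\lambda$ and burstiness $\kappa$ satisfies
\begin{equation}\label{eq:order}
\Pi_{2\lambda}\preceq\Phi\preceq\Pi_{\lambda/\kappa}.
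\end{equation}
Then \eqref{eq:bounds} follows by applying Lemma~\ref{lem:replace} to each clock in turn. Indeed, the Poisson age is nonincreasing in each clock rate, and multiplying all clock rates by $r$ divides it by $r$.

For the first relation, let $\chi(y)=(1-y)^+-e^{-2y}$. By \eqref{eq:union}, it suffices to show that $\int_0^x\chi(\lambda\Lambda(s))\,ds\ge0$. On $(0,\infty)$, the function $\chi$ changes sign once, from positive to negative, and its integral is zero. Its integral against any nonnegative nonincreasing weight is therefore nonnegative. The substitution $y=\lambda\Lambda(s)$ produces such a weight, namely $\ind\{s\le x\}/(\lambda G(s))$.

For the second relation, \eqref{eq:palm} and the Cauchy--Schwarz inequality give
\begin{align*}
\E[\tau_m\mid V]&=\lambda\Bigl(V\,\E^0[W_0^2]+\sum_{i=1}^{m-1}\E^0[W_0W_i]\Bigr)\\
&\le(V+m-1)\kappa/\lambda.
\end{align*}
The right side lists the ticks of a periodic clock $\Psi$ of rate $\lambda/\kappa$. Let $\beta_1,\beta_2,\ldots\in[0,\infty]$ be i.i.d.\ with distribution function $G$ and independent of the clock. Then
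\[
\int_0^xQ_\Phi(g_s)\,ds=\E\min\Bigl\{x,\min_m(\tau_m+\beta_m)\Bigr\}.
\]
This minimum is concave and nondecreasing in the ticks. Jensen's inequality, conditional on $V$ and $(\beta_m)$, gives $\Phi\preceq\Psi$.

It remains to compare $\Psi$ with a Poisson clock of equal rate, which we may take to be one. For nonincreasing $g$ of compact support, let
\[
w(u)=\prod_{m\ge0}\bigl(1-g(u+m)\bigr),\qquad\bar w(t)=\int_t^{t+1}w(u)\,du.
\]
Since $w$ is nondecreasing, for almost every $t$,
\[
\bar w'(t)=w(t+1)-w(t)=g(t)w(t+1)\ge g(t)\bar w(t).
\]
Also $\bar w(t)=1$ for large $t$. Hence $Q_\Psi(g)=\bar w(0)\le e^{-\|g\|}$, which completes the proof of \eqref{eq:order}.\hfill$\blacksquare$

\section{Growing Sets for Networks of Large Degree}\label{sec:growth}
We now prove Theorem~\ref{thm:dense} by following the set of nodes within distance $s$ of the target $k$ as $s$ grows. While only a small fraction of a node's receivers are in this set, its clock acts like a Poisson clock. Once that fraction is large, the clock law matters. The main step, Lemma~\ref{lem:core}, shows that these effects do not accumulate at first order.

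Throughout, we scale time so that $\lambda=1$, and we add the Poisson law to the given family.

\subsection{Estimates for a Single Clock}
Here $\Phi$ is an ergodic clock of rate one, $Q=Q_\Phi$, and $g\colon[0,\infty)\to[0,1]$ is nonincreasing and integrable.

\begin{lemma}\label{lem:clock}
The following hold uniformly in $g$.
\begin{enumerate}
\item[(i)] $1-Q(g)\ge(1-o(1))\|g\|$ as $\|g\|\to0$.
\item[(ii)] For $\|g\|$ bounded, $\E|H(g)-e^{-\|g\|}|\to0$ as $g(0)\to0$.
\item[(iii)] $Q(g)\le\psi(\|g\|)$ for some integrable $\psi$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) Mark tick $m$ with probability $g(\tau_m)$, and sum over the position of the last mark. If $\pi_1<\pi_2<\cdots$ are the positive ticks under the Palm law, the Palm form of Campbell's formula \cite{BB} gives
\[
1-Q(g)=\int_0^\infty g(t)\,\E^0\prod_{m\ge1}\bigl(1-g(t+\pi_m)\bigr)\,dt.
\]
By the ergodic theorem, $z=\inf_m\pi_m/m$ is almost surely positive. Moreover, $\sum_mg(t+\pi_m)\le\sum_mg(mz)\le\|g\|/z$. Thus $1-Q(g)\ge\|g\|\,\E^0(1-\|g\|/z)^+$, and dominated convergence applies.

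(ii) Let $C(\ell)$ count the ticks in $[0,\ell]$. By the $L^1$ ergodic theorem, for each $\nu>0$ there is $C_\nu$ with $\E|C(\ell)-\ell|\le\nu\ell+C_\nu$ for all $\ell$. The level sets of $g$ are initial intervals. Integrating over them gives
\[
\E\Bigl|\sum_mg(\tau_m)-\|g\|\Bigr|\le\nu\|g\|+C_\nu g(0).
\]
The claim follows because $-\ln H(g)$ lies between $\sum_mg(\tau_m)$ and $\sum_mg(\tau_m)/(1-g(0))$.

(iii) Let $\zeta=\sup_m\tau_m/m$. Wiener's dominated ergodic theorem \cite{Krengel} bounds the $L^2$ norm of the supremum of the averages of a stationary sequence by twice the $L^2$ norm of one term. With \eqref{eq:palm} and the Cauchy--Schwarz inequality, this gives $\E[\zeta]\le2\E^0[W^2]<\infty$. Next, $\sum_mg(\tau_m)\ge\sum_mg(m\zeta)\ge\|g\|/\zeta-1$. We may therefore take $\psi(y)=\E[e^{1-y/\zeta}]$, whose integral is $e\,\E[\zeta]$.
\end{IEEEproof}

\begin{lemma}\label{lem:sandwich}
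Fix $a>1$ and $K>1$. For all small enough $\eta>0$, the following holds. If $I=\|\min(g,\eta)\|\le K$ and $J=\|(g-\eta)^+\|$, then
\begin{equation}
e^{-aI}(1-aJ)^+\le Q(g)\le e^{-I/a}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\underline g=\min(g,\eta)$, so that $Q(g)\le Q(\underline g)$. In the lower bound we may assume $aJ<1$.

First suppose $I\le I_0$, for a small constant $I_0$ that does not depend on $\eta$. Lemma~\ref{lem:clock}(i) gives $Q(\underline g)\le1-I/a\le e^{-I/a}$. For small $I_0$ we also have $e^{-aI}\le1-I$ and $a(1-I)\ge1$. Hence $e^{-aI}(1-aJ)\le1-I-J\le Q(g)$ by \eqref{eq:union}.

Now suppose $I_0\le I\le K$, and let $\eta\to0$. Lemma~\ref{lem:clock}(ii) gives $Q(\underline g)\le e^{-I}+o(1)\le e^{-I/a}$. For the lower bound, put $\overline g=(g-\eta)^+/(1-\eta)$. Then $H(g)=H(\underline g)H(\overline g)$, so
\[
Q(g)\ge e^{-I}Q(\overline g)-o(1).
\]
For small $\eta$, \eqref{eq:union} gives $Q(\overline g)\ge1-\sqrt a\,J\ge1-a^{-1/2}$. Since $e^{-I}-e^{-aI}$ is bounded away from zero, we obtain $Q(g)\ge e^{-aI}Q(\overline g)\ge e^{-aI}(1-aJ)$.
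\end{IEEEproof}

\begin{lemma}\label{lem:sprinkle}
Fix $a>1$, and let $\Phi^a$ be the clock with ticks $\tau_m/a$. For all small enough $\beta>0$, we have $\Phi^a\preceq\Phi\cup\Pi_\beta$, where the union is an independent superposition.
\end{lemma}
\begin{IEEEproof}
Write $a=1+3\nu$, let $\beta\le\nu$, and fix a nonzero profile. We must show that $\int_0^x\Delta\ge0$ for all $x$, where
\[
\Delta(s)=Q(g_s)e^{-\beta\Lambda(s)}-Q\bigl(g_s(\cdot/a)\bigr).
\]
By Lemma~\ref{lem:clock}(i), there is $y_0>0$, independent of the profile, such that $Q(g_s(\cdot/a))\le1-(1+2\nu)\Lambda(s)$ whenever $\Lambda(s)\le y_0$. The first term of $\Delta$ is at least $1-(1+\nu)\Lambda(s)$. Define $s_0$ by $\Lambda(s_0)=y_0$. On $[0,s_0]$ we then have $\Delta\ge\nu\Lambda$ and $\Lambda'\le G(s_0)$, so
\[
\int_0^{s_0}\Delta\ge\frac{\nu y_0^2}{2G(s_0)}.
\]
Beyond $s_0$ we have $\Lambda'\ge G(s_0)$. Since $g_s(\cdot/a)\ge g_s$, Lemma~\ref{lem:clock}(iii) gives $\Delta\ge-\psi(\Lambda)\min(1,\beta\Lambda)$. The negative part of $\Delta$ therefore has integral at most
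\[
\frac1{G(s_0)}\int_0^\infty\psi(y)\min(1,\beta y)\,dy.
\]
The last integral is below $\nu y_0^2/2$ for small $\beta$.
\end{IEEEproof}

\subsection{Reduction to Two Threshold Processes}
Fix $a>1$. Choose $K$ so large that $a^2(K-1)\ge K$ and Lemma~\ref{lem:sprinkle} holds with $\beta=1/K$. Then choose $\eta\in(0,1)$ as in Lemma~\ref{lem:sandwich}. Since the family of clock laws is finite, one choice serves all of them.

Fix the target $k$ and write $T=T_{\{k\}}$. We consider growing sets $B(s)$ with $B(0)=\{k\}$. Let $M_j$ be the time at which node $j$ joins, and define
\begin{align*}
G_j(s)&=\sum_{i\in B(s)}p_{ji}, & \Lambda_j(s)&=\int_0^sG_j,\\
I_j(s)&=\int_0^s\min(G_j,\eta), & J_j(s)&=\int_0^s(G_j-\eta)^+.
\end{align*}
Each node has its own independent randomness. Together with the joining times before $s$, this determines whether the node has joined by time $s$. We use four rules. For each, $q_j$ denotes the probability that $j$ has not joined by time $s$ when the other joining times are prescribed.
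\begin{itemize}
\item \emph{Exact:} $M_j=\min_i(\xi_{ji}+M_i)$. Then $M_0=T$ and $q_j=Q(g_s)$, computed with the clock of $j$ and the profile $G_j$.
\item \emph{Forced:} as above, but $j$ also joins as soon as $\Lambda_j\ge K$. Then $q_j=Q(g_s)\ind\{\Lambda_j<K\}$.
\item \emph{Slow:} $j$ joins when $I_j\ge\min(Z_j,K)$, where $Z_j$ is exponential with mean one. Then $q_j=e^{-I_j}\ind\{I_j<K\}$.
\item \emph{Fast:} as in the slow rule, but $j$ also joins when $J_j\ge U_j$, where $U_j$ is an independent uniform variable on $[0,1]$. Then $q_j=e^{-I_j}(1-J_j)^+\ind\{I_j<K\}$.
\end{itemize}
Let $\Ts$ and $\Tf$ be the values of $M_0$ under the last two rules. Neither depends on which clock laws the nodes use.

Given the joining times up to any instant, the remaining nodes are independent, each conditioned only on not having joined. The functions $q_j$ thus determine the law of the process. We can realize it by letting $j$ join when $q_j$ first falls to or below an independent uniform variable. Each $q_j$ above is nonincreasing in $G_j$. By using the same uniform variables and inducting over the joining times, we see that \emph{smaller functions $q_j$ give stochastically earlier joining times}.

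\begin{lemma}\label{lem:reduce}
For every assignment of clock laws from the family,
\[
a^{-1}\E[\Tf]\le\E[T]\le a^2\,\E[\Ts].
\]
\end{lemma}
\begin{IEEEproof}
Multiplying every $I_j$ and $J_j$ by $r$ in the slow or fast rule divides all joining times by $r$. By Lemma~\ref{lem:sandwich},
\begin{align*}
Q(g_s)&\ge e^{-aI_j}(1-aJ_j)^+\ind\{aI_j<K\},\\
Q(g_s)\ind\{\Lambda_j<K\}&\le e^{-I_j/a}\ind\{I_j/a<K\}.
\end{align*}
The first line proves the lower bound. The second shows that the forced joining times $m_j$ satisfy $\E[m_0]\le a\,\E[\Ts]$.

Now add to every node an independent Poisson clock of rate $1/K$ with the same receiver probabilities. Let $\tilde T$ be the new passage time. Lemmas~\ref{lem:replace} and~\ref{lem:sprinkle} give $\E[T]/a\le\E[\tilde T]$. It remains to prove $\E[\tilde T]\le\E[m_0]$.

Condition on the original clocks and their receivers, which fixes all $m_j$. Let $\tilde M_j$ be the distance from $j$ to $k$ in the enlarged network, using only paths along which $m$ strictly decreases. We show that $\E[\tilde M_j]\le m_j$ by induction on $m_j$. This is immediate if $j=k$ or if $m_j=\xi_{ji}+m_i$ for some $i$.

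Otherwise $\Lambda_j(m_j)=K$. The added link lengths $\tilde\xi_{ji}$ are independent exponentials of rates $p_{ji}/K$. They are also independent of all $\tilde M_i$ with $m_i<m_j$. Concavity and the induction hypothesis give $\E[\tilde M_j]\le\E[Y]$, where
\[
Y=\min_{i:\,m_i<m_j}(\tilde\xi_{ji}+m_i).
\]
Here $\Prob(Y>s)=e^{-\Gamma(s)/K}$ with $\Gamma(s)=\sum_{i:m_i<m_j}p_{ji}(s-m_i)^+$. Since $\Gamma$ is convex,
\[
\Gamma(\E[Y])\le\E[\Gamma(Y)]=K=\Gamma(m_j).
\]
As $\Gamma$ is strictly increasing where it is positive, $\E[Y]\le m_j$. This completes the induction, and $\tilde T\le\tilde M_0$ proves the claim.
\end{IEEEproof}

\subsection{Comparing the Slow and Fast Processes}
\begin{lemma}\label{lem:core}
There are $R<\infty$ and $\theta>0$, depending only on $a$, $K$ and $\eta$, such that \eqref{eq:dense} implies
\[
\E[\Ts]\le a^2\,\E[\Tf]+R+1.
\]
\end{lemma}
\begin{IEEEproof}
Choose $0<\rho\le\eta/2$ with $1-e^{-a\rho}\ge\rho$, and set
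\[
R=\frac{2K}{\rho\eta},\qquad L=\frac{R}{a^2-a},\qquad\gamma=\frac{\eta}{6}e^{-2L}.
\]
Let $\delta=\max_{i,j}p_{ij}$, and take $\theta$ small enough that $\delta\le\eta$. Run both processes with the same variables $Z_j$. We write $B,G,I,J$ for the fast process and $B',G',I'$ for the slow one. Define the increasing family of sets
\[
D(s)=B(s)\cup\{j\colon G_j(s)>\eta\ \text{or}\ I_j(s)\ge K-1\}.
\]
Note that $D(0)=\{k\}$.

\emph{Step 1: good windows.} Fix $\sigma\in\{0,L,2L,\ldots\}$ and write $D=D(\sigma)$. Condition on the fast joining times up to $\sigma$. For $j\notin D$ we have $J_j(\sigma)=0$. Hence the variables $\hat Z_j=Z_j-I_j(\sigma)$ and $U_j$, for $j\notin D$, are independent unit exponentials and uniforms.

On $[0,2L]$, let $x_i(u)=\int_0^uf_i$ solve the Lipschitz system
\begin{equation}\label{eq:ode}
f_i(u)=\gamma+\sum_{j\in D}p_{ij}+\sum_{j\notin D}p_{ij}\min(1,x_j(u)).
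\end{equation}
Each $f_i$ is continuous, nondecreasing and at most $2$. Put
\[
h_i(u)=\rho\bigl(f_i(u)-3\gamma e^u\bigr)^+\le\eta.
\]
For $j\notin D$, let $F_j(u)$ be the event that at least one of
\[
x_j(u)\ge1,\quad\hat Z_j\le\int_0^u\!\min(f_j,\eta),\quad U_j\le\int_0^u\!(f_j-\eta)^+
\]
holds, and let $F'_j(u)=\{\hat Z_j\le a\int_0^uh_j\}$. Concavity gives $1-e^{-a\rho y}\ge\rho\min(1,y)$ for $y\ge0$. It follows that
\begin{align}
\Prob(F_j(u))&\le\min(1,x_j(u)),\label{eq:pf}\\
\Prob(F'_j(u))&\ge\rho\min(1,x_j(u))-3\rho\gamma(e^u-1).\label{eq:ps}
\end{align}
Call $\sigma$ \emph{good} if, for all $i$ and all $u\in[0,2L]$,
\begin{align}
\sum_{j\notin D}p_{ij}\bigl(\ind_{F_j(u)}-\Prob(F_j(u))\bigr)&\le\rho\gamma,\label{eq:goodf}\\
\sum_{j\notin D}p_{ij}\bigl(\ind_{F'_j(u)}-\Prob(F'_j(u))\bigr)&\ge-\rho\gamma.\label{eq:goods}
\end{align}
Since $\sum_jp_{ij}^2\le\delta$, Hoeffding's inequality \cite{Hoeffding} bounds the probability of a one-sided deviation of $\rho\gamma/2$, at fixed $i$ and $u$, by $e^{-(\rho\gamma)^2/(2\delta)}$. The weighted sums of indicators are nondecreasing in $u$, and their means lie in $[0,1]$. For each $i$, it thus suffices to test $O(1/(\rho\gamma))$ values of $u$ and the left limits there. Hence, for a constant $C=C(\rho\gamma)$,
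\begin{equation}\label{eq:bad}
\Prob(\sigma\text{ is not good})\le CNe^{-(\rho\gamma)^2/(2\delta)}.
\end{equation}

\emph{Step 2: an upper bound for the fast process.} If $\sigma$ is good, then for all $i$,
\begin{equation}\label{eq:upper}
G_i(\sigma+u)\le f_i(u),\qquad0\le u\le2L.
\end{equation}
This holds at $u=0$, and a first violation could only occur at a joining time. Suppose it holds before $u$. A node $j\notin D$ has $I_j(\sigma)<K-1$, so it can belong to $B(\sigma+u)$ only if $F_j(u)$ occurs. Then \eqref{eq:ode}, \eqref{eq:pf} and \eqref{eq:goodf} give \eqref{eq:upper} at $u$.

\emph{Step 3: a lower bound for the slow process.} Suppose $\sigma$ is good and the time $t_0$ satisfies
\begin{equation}\label{eq:start}
D\subseteq B'(t_0),\qquad I'_j(t_0)\ge I_j(\sigma)\ \text{ for all }j.
\end{equation}
We claim that, for all $i$,
\begin{equation}\label{eq:lower}
G'_i(t_0+au)\ge h_i(u),\qquad0\le u\le2L.
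\end{equation}
Suppose this holds before $u$. Since $h_j\le\eta$, we have $I'_j(t_0+au)\ge I_j(\sigma)+a\int_0^uh_j$. Thus $F'_j(u)$ implies $j\in B'(t_0+au)$. By \eqref{eq:ode}, \eqref{eq:ps} and \eqref{eq:goods},
\begin{align*}
G'_i(t_0+au)&\ge\rho(f_i(u)-\gamma)-3\rho\gamma(e^u-1)-\rho\gamma\\
&=\rho\bigl(f_i(u)-3\gamma e^u\bigr)+\rho\gamma.
\end{align*}
Now $G'_i$ is nonnegative and nondecreasing, and $f_i$ is continuous. The margin $\rho\gamma$ therefore extends \eqref{eq:lower} to $u$ and slightly beyond. This proves the claim.

\emph{Step 4: joining the windows.} Let $\phi(s)=a^2s+R$, and suppose that every $\sigma\le\Tf$ is good. We show that
\begin{equation}\label{eq:include}
D(s)\subseteq B'(\phi(s)),\qquad0\le s\le\Tf.
\end{equation}
If not, there is a first time $s>0$ at which some node $j$ enters $D(s)$ while $j\notin B'(\phi(s))$. For $r<s$ we have $G'_i(\phi(r))\ge G_i(r)$ for all $i$. Integration gives
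\begin{equation}\label{eq:gain}
I'_i(\phi(r))\ge a^2I_i(r),\qquad r\le s.
\end{equation}
If $I_j(s)\ge\min(Z_j,K-1)$, then \eqref{eq:gain} and $a^2(K-1)\ge K$ put $j$ in $B'(\phi(s))$. Every other way of entering $D(s)$ requires $G_j(s)>\eta$, so assume this.

If $s\le2L$, take $\sigma=t_0=0$. Otherwise, take $\sigma$ with $L<s-\sigma\le2L$, and set $t_0=\phi(\sigma)$. In both cases \eqref{eq:start} holds. With $u=s-\sigma$, \eqref{eq:upper} gives $f_j(u)>\eta$, and then \eqref{eq:lower} gives $G'_j(t_0+au)\ge\rho\eta/2$. Hence $I'_j$ reaches $K$, and $j$ joins the slow process, by time $t_0+au+R$.

This time is at most $\phi(s)$. In the first case this follows from $a\le a^2$, and in the second from $(a^2-a)u\ge R$. The contradiction proves \eqref{eq:include}, and so $\Ts\le a^2\Tf+R$.

\emph{Step 5: the exceptional event.} By \eqref{eq:dense}, in either process a node joins within time $KN$ after any one of its receivers. Thus both $\Tf$ and $\Ts$ are always at most $KN^2$. By \eqref{eq:bad}, the event that some $\sigma\le KN^2$ is not good contributes at most
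\[
KN^2\Bigl(1+\frac{KN^2}{L}\Bigr)CN^{1-(\rho\gamma)^2/(2\theta)}
\]
to $\E[\Ts]$. For small $\theta$, this is at most one for all $N\ge2$. Since a nonzero $p_{ij}$ must exist, \eqref{eq:dense} and $\delta\le\eta$ already force $N\ge1/\eta$, and we may take $\eta\le1/2$. The one case in which small $\theta$ does not ensure $\delta\le\eta$ is $N<2$, which we exclude by taking $N$ to be an integer throughout.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:dense}}
Let $T$ and $T^*$ be the passage times for any two assignments of clock laws from the family. Lemmas~\ref{lem:reduce} and~\ref{lem:core} give
\begin{equation}\label{eq:final}
\E[T]\le a^5\,\E[T^*]+a^2(R+1).
\end{equation}
It remains to absorb the additive term. With Poisson clocks, a simple path of $m$ links has length at most $t$ with probability at most $t^m/m!$ times the product of its $p_{ij}$. Over all paths of $m$ links from $0$ to $k$, these products sum to at most $\delta$. The Poisson passage time is therefore at most $t$ with probability at most $\delta e^t$. Taking $t=\ln(1/(2\delta))$ and using the lower bound in Theorem~\ref{thm:bounds}, we get
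\[
\E[T^*]\ge\tfrac14\ln\frac1{2\delta}.
\]
Since $\delta\le\theta/\ln2$, decreasing $\theta$ turns \eqref{eq:final} into $\E[T]\le a^6\,\E[T^*]$. Apply this to the given assignment and the all-Poisson assignment, in both orders. Choosing $a^6\le1+\epsilon$ and using Lemma~\ref{lem:passage} completes the proof.\hfill$\blacksquare$

\section{Conclusion}
For independent stationary clocks on any graph, the ratio of the average version age to its Poisson value lies in $[\frac12,1+c^2]$, and this range is sharp. On a ring, burstiness enters the leading term through the factor $\sqrt{1+c^2}$. For push gossip with degrees much larger than $\ln n$, it does not enter the leading term at all.

Two questions are left open. Section~\ref{sec:applications} shows that the degrees in Theorem~\ref{thm:dense} must diverge, but we do not know whether they must outgrow $\ln n$. Our proof needs this only for the union bound over nodes and windows. In addition, the model does not cover protocols in which the same tick triggers both a push and a pull. There, the time at which a node is informed depends on its own clock, and Lemma~\ref{lem:passage} no longer applies.

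\end{document}
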